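\documentclass{llncs}

\usepackage{amsmath,amssymb}

\newcommand{\supp}{\mathrm{supp}}
\newcommand{\FV}{\mathrm{FV}}
\newcommand{\Nat}{\mathbb{N}}

\begin{document}

\title{Countable topological combinatory algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}

\maketitle

\begin{abstract}
We put a Hausdorff topology on the set of $\lambda$-terms modulo
$\beta$-conversion, or modulo $\beta\eta$-conversion, for which the
continuous functions, of any number of arguments, are exactly the
representable ones. This answers a question asked by Barendregt and van Mill
in 1986: countable topological combinatory algebras exist. In the case of
$\beta\eta$, this countable space is homeomorphic to the space of all its
continuous self-maps.
\end{abstract}

No set with two elements or more can represent all the functions from itself
to itself. To build models of the $\lambda$-calculus, Scott kept only the
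functions that are continuous for a suitable topology \cite{Scott}. Barendregt
and van Mill call {\em topological combinatory algebra} a space, equipped with
an application, on which the continuous, the algebraic and the representable
functions are the same. They proved that an infinite complete partial order
always has uncountably many continuous self-maps, so that the usual examples
are all uncountable, and they asked whether a countable example exists
\cite{BvM}. We know of no answer in the literature. This paper gives a
positive one.

A countable example has to be an unusual space. Representable functions have
fixed points, so the space must be connected, and a countable connected
Hausdorff space with more than one point is never regular. Such spaces exist
\cite{Bing}, and some of them have no continuous self-map besides the identity
and the constants \cite{BS}. But here a rich family of functions is prescribed.
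All of them must be continuous, and no other.

Our point of view resembles that of Dowek, Hardin and Kirchner \cite{DHK}. To give
a semantics to binders, they interpret a term with $k$ free variables as an
{\em intensional function}: an object that can be applied and composed, but
that is not given by its graph. We take the terms themselves as intensional
functions, and we reverse the order of Scott's construction. The intensional
functions come first, and the topology is chosen afterwards, so as to exclude
all the other functions. This is possible because an intensional function can
be recovered from its value at a fresh variable. More precisely, we shall see
that a function $f$ on terms is representable as soon as it satisfies the
equations
$$f(a)[u/a] = f(u)[u/a]$$
where $a$ is a variable that does not occur in $u$.

It remains to make each of these equations a consequence of continuity. A first
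attempt is to let a sequence of fresh variables converge both to $a$ and to
$u$. Then the space is not Hausdorff. More seriously, nothing prevents a
continuous function from sending the sequence attached to one pair onto the
sequence attached to another. We solve the first problem by joining $a$ and $u$
with {\em bridges}, made of variables, whose centres are adherent to
neighbourhoods of both. We solve the second by giving different pairs modes of
convergence that cannot be mapped into each other. This controls only one
variable in each value of $f$, while such a value may contain arbitrarily many.
The sequentiality of the $\lambda$-calculus tells us which variable to look at.

The resulting algebra is just the open term model. Its application is jointly
continuous, and even its separately continuous functions are representable.
The only results on the $\lambda$-calculus that we use without proof are the
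Church--Rosser theorem and the postponement of $\eta$-reduction.

\section{Topological combinatory algebras}

Let $A$ be a set with a binary operation, called application, written by
juxtaposition and associated to the left. A function $f$ from $A^k$ to $A$ is
{\em algebraic} if it is defined by an expression built with application from
its arguments and from elements of $A$. It is {\em representable} if there is
an element $s$ such that $f(u_1,\ldots,u_k) = s\,u_1 \cdots u_k$ for all
$u_1,\ldots,u_k$.

\begin{definition}[Topological combinatory algebra \cite{BvM}]
A {\em topological combinatory algebra} is a space $A$ with more than one
point, together with an application, such that for each $k \geq 1$ the
continuous, the algebraic and the representable functions from $A^k$ to $A$
coincide.
\end{definition}

We give $A^k$ the product topology. As our theorem also covers separately
continuous functions, it does not depend on this choice.

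The following standard argument shows that the Hausdorff property cannot be
strengthened to regularity in a countable example.

\begin{proposition}
\label{connected}
A topological combinatory algebra is connected. If it is countable and
Hausdorff, it is not regular.
\end{proposition}

\begin{proof}
Every continuous $f : A \to A$ has a fixed point, namely $s\,s$, where $s$
represents $x \mapsto f(x\,x)$. If a set $O$ were open and closed, with
$p \in O$ and $q \notin O$, the function equal to $q$ on $O$ and to $p$
elsewhere would be continuous and have no fixed point. So $A$ is connected.

A countable regular Hausdorff space is Lindel\"of, hence normal. By Urysohn's
lemma, it has a continuous function to $[0,1]$ that takes the values $0$ and
$1$. This function misses some value, which disconnects the space. \qed
\end{proof}

\begin{remark}
Several neighbouring results are known. Hofmann and Mislove proved that compact
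Hausdorff $\lambda$-models are degenerate \cite{HM}. Visser's topology on the
term model \cite{Visser} is carried by a countable set, but any two of its
non-empty open sets meet. Di Gianantonio, Honsell and Plotkin built, from the
term model of $\beta\eta$, a domain that represents all its
$\omega_1$-continuous self-maps \cite{DHP}. It is uncountable. The problem of
realizing a given algebraic theory by the continuous operations of a space has
been studied by Taylor \cite{Taylor} and by Sichler and Trnkov\'a \cite{ST}.
Their metrizable spaces are of no help here, by Proposition~\ref{connected}.
\end{remark}

\section{Terms as intensional functions}

Let $V$ be a countably infinite set of variables. A {\em term} is a
$\lambda$-term whose free variables are in $V$, up to renaming of bound
variables. Bound variables are written in a second alphabet, so that replacing
a free variable with a term never causes a capture.

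In the whole paper, {\em reduction} means either $\beta$-reduction or
$\beta\eta$-reduction, the choice being made once and for all. We write
$\simeq$ for the associated conversion and $D$ for the set of conversion
classes. Capital letters denote terms and small letters elements of $D$. A
variable is identified with its class.

We use two classical theorems. Convertible terms have a common reduct
\cite[Theorems 3.2.8 and 3.3.9]{Barendregt}. Every $\beta\eta$-reduction can be
rearranged into $\beta$-steps followed by $\eta$-steps
\cite[Corollary 15.1.6]{Barendregt}. Notice that a $\beta$-step creates no
free variable, and that an $\eta$-step does not change the set of free
variables. Distinct variables are not convertible, so $D$ is countably
infinite.

A {\em substitution} is any function from $V$ to terms. It may move infinitely
many variables. We write $M\sigma$ for its action on a term, and $M\sigma\rho$
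for $(M\sigma)\rho$. Substitutions also act on $D$, and they commute with
application.

\begin{definition}[Intensional function]
An {\em intensional function} of $k$ arguments is an element
$\lambda a_1 \cdots \lambda a_k.\,d$ of $D$, where $a_1,\ldots,a_k$ are
distinct variables. Its value at $u_1,\ldots,u_k$ is
$d[u_1/a_1,\ldots,u_k/a_k]$.
\end{definition}

With substitution as composition, these objects form an intensional functional
structure in the sense of \cite{DHK}. By $\beta$-conversion, the functions from
$D^k$ to $D$ that they define are exactly the representable functions, and also
exactly the algebraic ones.

\begin{definition}[Support]
The {\em support} $\supp(d)$ of an element $d$ of $D$ is the set of the
variables that are free in all the terms of the class $d$. The support of a
term is that of its class.
\end{definition}

Choose in the class $d$ a term $M$ with as few free variables as possible. Any
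other term of this class has a common reduct with $M$, and this reduct has the
same free variables as $M$. Thus $\FV(M) = \supp(d)$, and every term of the
class reduces to a term whose set of free variables is $\supp(d)$. In
particular, $d\sigma$ depends only on the restriction of $\sigma$ to
$\supp(d)$.

\begin{proposition}
\label{renaming}
If the substitution $\theta$ maps variables to variables, then
$\supp(d\theta) = \theta(\supp(d))$.
\end{proposition}

\begin{proof}
Let $M$ be in the class $d$, with $\FV(M) = \supp(d)$. The term $M\theta$ gives
the inclusion from left to right. Conversely, $\theta$ creates no redex, so
every reduct of $M\theta$ has the form $R\theta$, where $R$ is a reduct of $M$.
Choose it such that $\FV(R\theta) = \supp(d\theta)$. Then
$\theta(\supp(d)) \subseteq \theta(\FV(R)) = \supp(d\theta)$. \qed
\end{proof}

We shall need to treat the occurrences of a variable separately.

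\begin{definition}[$S$-instance]
Let $S$ be a set of variables. A term $N$ is an {\em $S$-instance} of $M$ if it
is obtained from $M$ by replacing each free occurrence of a variable of $S$
with a term. Different occurrences of the same variable may be replaced with
different terms.
\end{definition}

\begin{proposition}
\label{instance}
If $N$ is an $S$-instance of $M$ and $S \cap \supp(M) = \emptyset$, then
$N \simeq M$.
\end{proposition}

\begin{proof}
Let $P$ be obtained from $M$ by replacing the free occurrences of the variables
of $S$ with distinct fresh variables $y_1,\ldots,y_r$. Then $M = P\theta$ and
$N = P\sigma$, where $\theta$ and $\sigma$ move only the $y_i$, and
$\theta(y_i) \in S$. By Proposition~\ref{renaming}, no $y_i$ is in $\supp(P)$.
Hence $P\theta \simeq P\sigma$. \qed
\end{proof}

A variable of the support can be erased by instantiating another one. For
instance, $y$ disappears from $x\,y$ when $x$ is replaced with a constant
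function. But one variable always resists.

\begin{proposition}
\label{exposed}
Let $S$ be a set of variables that meets $\supp(d)$. There is a variable $x$ in
$S \cap \supp(d)$ with the following property. If $M$ is any term of the class
$d$, and $N$ is an $S$-instance of $M$ in which all the free occurrences of $x$
are replaced with the same variable $w$, then $w \in \supp(N)$.
\end{proposition}

We say that such a variable $x$ is {\em exposed} in $d$, with respect to $S$.

\begin{proof}
Let $x \in S$. Call {\em $x$-guard} a subterm of the form
$z\,Q_1 \cdots Q_k$, where $k \geq 0$ and $z \in S \setminus \{x\}$. Say that
$x$ is {\em hidden} in a term if each of its free occurrences lies in an
$x$-guard.

If $x$ is hidden in a term, it is hidden in all its reducts. Indeed, the head
of a guard is a free variable. A reduction step can erase a guard, copy it,
substitute into its arguments, reduce one of its arguments or, for $\eta$,
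remove a last argument that is a bound variable. None of these operations takes
a free occurrence of $x$ out of a guard.

Suppose that $x$ does not have the stated property, and let $M$, $N$, $w$ be a
counterexample. We show that $x$ is hidden in some reduct of $M$. Let $\succ$ be
the least relation such that
\begin{itemize}
\item $G \succ Q$ for every $x$-guard $G$ and every $Q$,
\item $x \succ w$, and $y \succ y$ if $y$ is a bound variable or a variable
outside $S$,
\item if $P \succ Q$ and $P' \succ Q'$, then $P\,P' \succ Q\,Q'$ and
$\lambda y.P \succ \lambda y.Q$.
\end{itemize}
We have $M \succ N$. By induction on the derivation of $P \succ Q$, if
$P \succ Q$ and $P' \succ Q'$, then $P[P'/y] \succ Q[Q'/y]$ for every bound
variable $y$.

Next, if $P \succ Q$ and $Q$ reduces to $Q'$ by one $\beta$-step, then $P$
reduces, in at most one step, to some $P' \succ Q'$. This is again by induction
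on the derivation. The only case that is not immediate is $P = P_1\,P_2$ and
$Q = (\lambda y.Q_0)\,Q_2$, with $P_1 \succ \lambda y.Q_0$ and
$P_2 \succ Q_2$, the redex being contracted at the root. If $P_1$ is a guard,
so is $P$, and we take $P' = P$. Otherwise $P_1 = \lambda y.P_0$ with
$P_0 \succ Q_0$, and we take $P' = P_0[P_2/y]$.

As $w \notin \supp(N)$, the term $N$ reduces to a term in which $w$ is not
free. After postponing the $\eta$-steps, we see that it $\beta$-reduces to such
a term $N'$. So $M$ reduces to some $M' \succ N'$. The clause $x \succ w$ is not
used in the derivation of $M' \succ N'$. Hence $x$ is hidden in $M'$.

Finally, suppose that no variable of the finite set $S \cap \supp(d)$ has the
stated property. By the Church--Rosser theorem, the class $d$ contains a term
$R$, with $\FV(R) = \supp(d)$, in which all these variables are hidden. Consider
the leftmost occurrence in $R$ of a variable $x$ of $S$. It lies in an
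$x$-guard, whose head is a variable of $S$ situated further to the left. This
is a contradiction. \qed
\end{proof}

\begin{remark}
The simulation used in this proof is a form of the lemma on reduction under
substitution due to Barendregt and van Daalen. See \cite{EdV} for its history
and its relation to Berry's sequentiality theorem.
\end{remark}

We can now recognize the intensional functions among all functions.

\begin{definition}[Respecting substitution]
A function $f : D \to D$ {\em respects substitution} if
$f(a)[u/a] = f(u)[u/a]$ for every variable $a$ and every $u \in D$ such that
$a \notin \supp(u)$.
\end{definition}

\begin{proposition}
\label{affine}
If $f : D^k \to D$ respects substitution in each of its arguments, whatever the
values of the others, then it is representable.
\end{proposition}

\begin{proof}
Let $\vec a$ be a tuple of $k$ distinct variables, none of which is in the
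support of a component of $\vec u$. The substitution $[\vec u/\vec a]$ is
unchanged if we perform $[u_i/a_i]$ before it. So, changing the arguments of
$f$ one at a time, we get
\begin{equation}
\label{multi}
f(\vec a)[\vec u/\vec a] = f(\vec u)[\vec u/\vec a].
\end{equation}

Fix a variable $b$. Let $\vec b = (b,\ldots,b)$ and
$E = \{b\} \cup \supp(f(\vec b))$. If $\vec a$ is a tuple of distinct variables
outside $E$, equation (\ref{multi}) gives
$f(\vec a)[\vec b/\vec a] = f(\vec b)$. By Proposition~\ref{renaming},
\begin{equation}
\label{bounded}
\supp(f(\vec a)) \subseteq E \cup \{a_1,\ldots,a_k\}.
\end{equation}

Fix one such tuple $\vec a$, and let $\vec u$ be arbitrary. Choose a tuple
$\vec c$ of distinct variables outside $E$, outside $\vec a$, and outside the
supports of the $u_i$ and of $f(\vec u)$. By (\ref{multi}), and by
(\ref{bounded}) for $\vec c$, we have $f(\vec a)[\vec c/\vec a] = f(\vec c)$.
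By (\ref{multi}) again, $f(\vec c)[\vec u/\vec c] = f(\vec u)$. By
(\ref{bounded}), no $c_i$ is in the support of $f(\vec a)$. Hence
$f(\vec u) = f(\vec a)[\vec u/\vec a]$, and $f$ is represented by
$\lambda a_1 \cdots \lambda a_k.\,f(\vec a)$. \qed
\end{proof}

\begin{remark}
In the language of universal algebra, this says that $D$ is affine complete.
Results of this kind are known for other free structures, such as free monoids
\cite{CGG}.
\end{remark}

\section{Small sets}

The bridges will be indexed by natural numbers, and a neighbourhood will be
allowed to ignore a small set of them. We want a notion of smallness that looks
different in different parts of $\Nat$. So we cut $\Nat$ into blocks of very
different sizes.

\begin{definition}[Block, small set]
The {\em blocks} are the consecutive intervals $I_1, I_2, \ldots$ of $\Nat$
whose sizes are given by
$$k_j = 1 + |I_1| + \cdots + |I_{j-1}|, \qquad |I_j| = j\,k_j^2.$$
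A subset $A$ of $\Nat$ is {\em small} if there is a constant $c$ such that
$|A \cap I_j| \leq c\,k_j$ for all $j$.
\end{definition}

Finite sets are small. Subsets and finite unions of small sets are small.

\begin{proposition}
\label{small}
Let $B$ be a union of infinitely many blocks, and let $g$ be a partial function
from $B$ to $\Nat \setminus B$. There is a subset $C$ of $B$ such that $C$ is
not small and $g(C)$ is small.
\end{proposition}

\begin{proof}
Let $I_j \subseteq B$. Split $I_j$ into $k_j$ classes: the set
$I_j \cap g^{-1}(p)$ for each of the $k_j - 1$ numbers $p$ of the earlier
blocks, and the set of the remaining elements. One class, $C_j$, has at least
$j\,k_j$ elements. If it is the class of a number $p$, let $p_j = p$. Otherwise
$p_j$ is undefined.

Choose an infinite set $J$ of such indices $j$ on which $p_j$ is never defined,
or is constant, or takes its values in pairwise distinct blocks. Let $C$ be the
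union of the $C_j$ for $j \in J$. This set is not small.

We count the elements of $g(C) \cap I_i$. The sets $C_j$ with $j < i$ have at
most $k_i - 1$ elements in all, so they contribute at most $k_i - 1$. The set
$C_i$, if $i \in J$, contributes none, because $g$ takes its values outside
$B$. The sets $C_j$ with $j > i$ contribute only numbers $p_j$, hence at most
one element. So $|g(C) \cap I_i| \leq k_i$. \qed
\end{proof}

\begin{remark}
Rapidly growing blocks are a usual way to obtain ideals that are incomparable
in the Kat\v{e}tov order, see for instance \cite{GM}. Telling points apart by
the way they are approached is a usual way to obtain rigid spaces \cite{KR}.
\end{remark}

\section{A topology on terms}

\begin{definition}[Bridge]
We name the variables of $V$, without repetition, $w_n$ and $x_{n,m}$, for $n$
and $m$ in $\Nat$. The {\em bridge} of index $n$ is the set
$\{w_n, x_{n,0}, x_{n,1}, \ldots\}$. Its {\em centre} is $w_n$.
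\end{definition}

We assign a pair of terms $(T,U)$ to each block, in such a way that
\begin{itemize}
\item the free variables of $T$ and $U$ belong to bridges whose indices are in
earlier blocks,
\item every pair of terms is assigned to infinitely many blocks.
\end{itemize}
To do so, we take a list in which every pair occurs infinitely often, and we
replace the $j$-th pair with a pair of closed terms whenever it violates the
first condition. For a given pair, this happens only finitely many times.

If $n$ is in a block to which $(T,U)$ is assigned, the {\em end}
$e(x_{n,m})$ of the variable $x_{n,m}$ is $T$ when $m$ is even, and $U$ when
$m$ is odd. The intention is that $x_{n,m}$ is close to $w_n$ when $m$ is
large, and close to its end when $n$ is outside a small set.

\begin{definition}[Frame]
A {\em frame} is a set $F$ of variables such that
\begin{itemize}
\item $F$ has a finite intersection with each bridge,
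\item $F$ contains the centre of each bridge that it meets,
\item the set of the numbers $n$ such that $w_n \in F$ is small.
\end{itemize}
The substitution $\sigma_F$ is defined as follows, by induction on the index of
the bridge:
\begin{itemize}
\item $x\sigma_F = x$ if $x$ is in $F$ or is a centre,
\item $x_{n,m}\sigma_F = w_n$ if $x_{n,m} \notin F$ and $w_n \in F$,
\item $x_{n,m}\sigma_F = e(x_{n,m})\sigma_F$ if $w_n \notin F$.
\end{itemize}
\end{definition}

A finite union of frames is a frame, and every finite set of variables is
contained in a finite frame. The next proposition compares the substitutions of
two frames.

\begin{proposition}
\label{compare}
Let $F \subseteq G$ be frames and let $Y$ be a term. There is a term
$Y^\sharp$ such that $Y\sigma_F = Y^\sharp\sigma_F$, which is obtained from
$Y\sigma_G$ by replacing some free occurrences of centres, each with a variable
of the same bridge that is not in $G$.
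\end{proposition}

\begin{proof}
If the statement holds for each free variable $x$ of $Y$, it holds for $Y$: we
substitute $x^\sharp$ for each $x$. We prove it for a variable $x$ by induction
on the index of its bridge. Let $w$ be the centre of this bridge.
\begin{itemize}
\item If $x \in G$ or $x = w$, then $x\sigma_G = x$, and we take
$x^\sharp = x$.
\item If $x \notin G$ and $w \in G$, then $x\sigma_G = w$, and we take
$x^\sharp = x$.
\item If $x \neq w$ and $w \notin G$, then $w \notin F$. So
$x\sigma_G = e(x)\sigma_G$ and $x\sigma_F = e(x)\sigma_F$. The free variables
of $e(x)$ belong to earlier bridges, and we take $x^\sharp = e(x)^\sharp$. \qed
\end{itemize}
\end{proof}

\begin{definition}[Basic neighbourhood]
If $d \in D$ and $F$ is a frame that contains $\supp(d)$, we let
$${\cal N}_F(d) = \{y \in D \mid y\sigma_F = d\}.$$
\end{definition}

As $\sigma_F$ fixes the variables of $F$, this set contains $d$. The notation
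${\cal N}_F(d)$ will always imply that $\supp(d) \subseteq F$.

\begin{proposition}
\label{base}
If $y \in {\cal N}_F(d)$ and $G$ is a frame that contains $F$ and $\supp(y)$,
then ${\cal N}_G(y) \subseteq {\cal N}_F(d)$.
\end{proposition}

\begin{proof}
Let $Y$ be a term such that $Y\sigma_G$ is in the class $y$. Then
$Y\sigma_G\sigma_F$ is in the class $d$. Let $S$ be the set of the centres that
are not in $F$, and let $Y^\sharp$ be given by Proposition~\ref{compare}.

Consider an occurrence of a centre $w$ in $Y\sigma_G$ that is replaced with a
variable $x \notin G$ in $Y^\sharp$. If $w \in F$, then
$x\sigma_F = w = w\sigma_F$. If $w \notin F$, then $w\sigma_F = w$ is a
variable of $S$. Hence $Y\sigma_F = Y^\sharp\sigma_F$ is an $S$-instance of
$Y\sigma_G\sigma_F$. As $S$ does not meet $\supp(d)$,
Proposition~\ref{instance} shows that $Y\sigma_F$ is in the class $d$. \qed
\end{proof}

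It follows that the sets ${\cal N}_F(d)$ form a base of a topology on $D$. For
a fixed $d$, they decrease when $F$ increases, and they form a base of
neighbourhoods of $d$. From now on, $D$ has this topology.

\begin{proposition}
\label{hausdorff}
The space $D$ is Hausdorff, and application is continuous from $D \times D$ to
$D$.
\end{proposition}

\begin{proof}
If $d \neq d'$ and $F$ contains both supports, then ${\cal N}_F(d)$ and
${\cal N}_F(d')$ are disjoint.

Let $s$ and $t$ be in $D$. Every neighbourhood of $s\,t$ contains a set
${\cal N}_F(s\,t)$ such that $F$ contains the supports of $s$ and $t$. If
$s' \in {\cal N}_F(s)$ and $t' \in {\cal N}_F(t)$, then
$(s'\,t')\sigma_F = (s'\sigma_F)(t'\sigma_F) = s\,t$. \qed
\end{proof}

\begin{proposition}
\label{bridge}
For each $n$, the sequence $(x_{n,m})_m$ converges to $w_n$. If $F$ is a frame
that does not contain $w_n$ and contains the free variables of $e(x_{n,m})$,
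then $x_{n,m}$ is in ${\cal N}_F(d)$, where $d$ is the class of $e(x_{n,m})$.
\end{proposition}

\begin{proof}
If $w_n \in F$, then $x_{n,m}\sigma_F = w_n$ for all but finitely many $m$.
Under the hypotheses of the second statement,
$x_{n,m}\sigma_F = e(x_{n,m})\sigma_F = e(x_{n,m})$. \qed
\end{proof}

Thus any two non-empty open sets have a centre in the intersection of their
closures. The fact that these closures meet is also what makes Bing's space
connected \cite{Bing}.

\begin{example}
Let $a$ be a variable. The function that maps $d$ to $\lambda a.d$ is not
representable, and we can see directly that it is not continuous. Fix a frame
$F$ that contains $a$. Every neighbourhood of $a$ contains a variable
$x \neq a$ such that $x\sigma_F = a$. The term $\lambda a.x$ is the constant
function of value $x$, and $\sigma_F$ maps it to the constant function of value
$a$. So $\lambda a.x$ is not in the neighbourhood
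${\cal N}_F(\lambda a.a)$. As in \cite{DHK}, the binder has to be seen as an
operation on functions. We come back to it in Theorem~\ref{space}.
\end{example}

\section{Relating continuous and intensional functions}

By Proposition~\ref{hausdorff}, algebraic functions are continuous. We now
prove the converse. The idea is to find a substitution that identifies $a$ with
$u$, and whose composite with $f$ is eventually constant along one of the
bridges that join $a$ and $u$.

\begin{proposition}
\label{main}
Every continuous function $f : D \to D$ respects substitution.
\end{proposition}

\begin{proof}
Let $a$ be a variable and $u \in D$, with $a \notin \supp(u)$. Let $U$ be a
term of the class $u$ such that $\FV(U) = \supp(u)$. Let $B$ be the union of
the blocks to which the pair $(a,U)$ is assigned. Let $E$ be a finite frame
that contains $a$ and the supports of $u$, $f(a)$ and $f(u)$. We say that a
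variable is
\begin{itemize}
\item {\em local} if its bridge meets $E$,
\item {\em linking} if its bridge does not meet $E$ and has its index in $B$,
\item {\em foreign} otherwise.
\end{itemize}
Let $S$ be the set of the foreign variables.

\medskip
\noindent{\em Two substitutions.}
Let $\rho$ map $a$ and the linking centres to $U$, and fix all the other
variables. Let $\pi$ be defined by
\begin{itemize}
\item $x\pi = x[U/a]$ if $x \in E$,
\item $x\pi = w[U/a]$ if $x$ is local, $x \notin E$, and $w$ is the centre of
its bridge,
\item $x\pi = U$ if $x$ is linking,
\item $x\pi = x$ if $x$ is foreign.
\end{itemize}
If $x$ is not foreign, the free variables of $x\pi$ are in $E$.

\medskip
\noindent{\em Choice of a frame.}
Let $n \in B$. If $S$ meets the support of $f(w_n)\pi$, let $z_n$ be a variable
exposed in $f(w_n)\pi$ with respect to $S$, as given by
Proposition~\ref{exposed}, and let $g(n)$ be the index of its bridge. Otherwise
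$z_n$ and $g(n)$ are undefined. As $z_n$ is foreign, $g(n)$ is not in $B$. By
Proposition~\ref{small}, there is a subset $C$ of $B$ that is not small and
such that $g(C)$ is small. Hence
$$F = E \cup \{w_p \mid p \in g(C)\}$$
is a frame. The variables of $F \setminus E$ are foreign, so the definitions of
$\sigma_F$, $\rho$ and $\pi$ give
\begin{equation}
\label{agree}
x\sigma_F\rho = x\pi \quad \mbox{if $x$ is not foreign.}
\end{equation}
For a linking variable that is not a centre, this is because $x\sigma_F$ is $a$
or $U$, and $\rho$ maps both to $U$.

\medskip
\noindent{\em Choice of a bridge.}
As $f$ is continuous at $a$ and at $u$, there is a frame $G \supseteq E$ such
that $f$ maps ${\cal N}_G(a)$ into ${\cal N}_F(f(a))$, and ${\cal N}_G(u)$ into
${\cal N}_F(f(u))$. As $C$ is not small, there is an $n$ in $C$ such that
$w_n \notin G$. By Proposition~\ref{bridge}, the variable $x_{n,m}$ is in
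${\cal N}_G(a)$ when $m$ is even and in ${\cal N}_G(u)$ when $m$ is odd. On the
variables of $E$, the substitution $\rho$ acts as $[U/a]$. Hence
\begin{equation}
\label{ends}
f(x_{n,m})\sigma_F\rho =
\begin{cases}
f(a)[u/a] & \mbox{if $m$ is even,}\\
f(u)[u/a] & \mbox{if $m$ is odd.}
\end{cases}
\end{equation}
In both cases, the support of this element is contained in $E$.

\medskip
\noindent{\em Passing through the centre.}
Let $H$ be a frame that contains $F$ and the support of $f(w_n)$. As $f$ is
continuous at $w_n$, Proposition~\ref{bridge} shows that $f(x_{n,m})$ is in
${\cal N}_H(f(w_n))$ for all sufficiently large $m$. Fix such an $m$, and a
term $Y$ in the class $f(x_{n,m})$. The term $Y\sigma_H\pi$ is then in the
class $f(w_n)\pi$. Let $Y^\sharp$ be given by Proposition~\ref{compare} for the
frames $F \subseteq H$, so that $Y\sigma_F\rho = Y^\sharp\sigma_F\rho$.

We compare the terms $Y\sigma_H\pi$ and $Y^\sharp\sigma_F\rho$. Consider a free
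occurrence of a variable $x$ in $Y\sigma_H$, and let $x'$ be the variable at
the same place in $Y^\sharp$. Either $x' = x$, or $x$ is a centre and $x'$ is a
variable of its bridge that is not in $H$.
\begin{itemize}
\item If $x$ is not foreign, then $x'\pi = x\pi$ by the definition of $\pi$. By
(\ref{agree}), the two terms have the same subterm $x\pi$ at this place, and it
contains no foreign variable.
\item If $x$ is foreign, the first term has the variable $x$ at this place, and
the second has the term $x'\sigma_F\rho$.
\item If moreover $z_n$ is defined and $x = z_n$, then $F$ meets the bridge of
$x$ exactly in its centre $w_{g(n)}$. Hence $x'\sigma_F\rho = w_{g(n)}$.
\end{itemize}
So $Y\sigma_F\rho$ is an $S$-instance of $Y\sigma_H\pi$. If $z_n$ is defined,
all its free occurrences are replaced with $w_{g(n)}$. As $z_n$ is exposed, the
foreign variable $w_{g(n)}$ is then in the support of $Y\sigma_F\rho$. This is
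impossible, since this support is contained in $E$.

Therefore $z_n$ is undefined, which means that $S$ does not meet the support of
$f(w_n)\pi$. By Proposition~\ref{instance},
$$f(x_{n,m})\sigma_F\rho = f(w_n)\pi.$$
This holds for all sufficiently large $m$, even and odd. With (\ref{ends}), we
get $f(a)[u/a] = f(u)[u/a]$. \qed
\end{proof}

\begin{theorem}[Countable topological combinatory algebras]
\label{tca}
The open term model $D$ of $\beta$-conversion, or of $\beta\eta$-conversion,
has a Hausdorff topology such that, for every $k \geq 1$ and every
$f : D^k \to D$, the following are equivalent:
\begin{enumerate}
\item $f$ is continuous in each argument separately,
\item $f$ is representable,
\item $f$ is algebraic,
\item $f$ is continuous for the product topology.
\end{enumerate}
In particular, $D$ is a countable topological combinatory algebra.
\end{theorem}

\begin{proof}
The first property implies the second by Propositions~\ref{main} and
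\ref{affine}. The second implies the third by definition. The third implies the
fourth by Proposition~\ref{hausdorff}, and the fourth implies the first. \qed
\end{proof}

The definition of Barendregt and van Mill puts no topology on the set of
continuous functions. In our example, the simplest one makes abstraction
continuous as well. Let ${\cal C}(D,D)$ be the set of the continuous functions
from $D$ to $D$, with the topology of pointwise convergence.

\begin{theorem}[Function space]
\label{space}
The space ${\cal C}(D,D)$ is a retract of $D$, and evaluation is continuous
from ${\cal C}(D,D) \times D$ to $D$. In the case of $\beta\eta$, the spaces
$D$ and ${\cal C}(D,D)$ are homeomorphic.
\end{theorem}

\begin{proof}
Let $\Phi$ map $s \in D$ to the function $y \mapsto s\,y$. It is continuous
because application is, and it is onto ${\cal C}(D,D)$ by Theorem~\ref{tca}.
Let ${\bf 1} = \lambda x.\lambda y.\,x\,y$. We have
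${\bf 1}\,s = \lambda z.\,s\,z$ for every fresh variable $z$, so ${\bf 1}\,s$
depends only on $\Phi(s)$. Define $\Psi$ by $\Psi(\Phi(s)) = {\bf 1}\,s$. Then
$\Phi \circ \Psi$ is the identity. In the case of $\beta\eta$, so is
$\Psi \circ \Phi$.

We show that $\Psi$ is continuous at $\Phi(s)$. Choose two distinct variables
$x_1$ and $x_2$ outside $\supp(s)$. Every neighbourhood of ${\bf 1}\,s$
contains a set ${\cal N}_F({\bf 1}\,s)$ such that $F$ contains $\supp(s)$,
$x_1$ and $x_2$. The functions $\Phi(s')$ such that
$s'\,x_i \in {\cal N}_F(s\,x_i)$ for $i = 1,2$ form a neighbourhood of
$\Phi(s)$. Take one of them, and let $r = s'\sigma_F$. Then
$r\,x_1 = s\,x_1$ and $r\,x_2 = s\,x_2$.

Let $z$ be a variable distinct from $x_1$ and $x_2$, outside the supports of
$r$ and $s$. The element $(r\,z)[x_2/z] = s\,x_2$ does not have $x_1$ in its
support. By Proposition~\ref{renaming}, neither does $r\,z$. Hence
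$$r\,z = (r\,z)[x_1/z][z/x_1] = (s\,x_1)[z/x_1] = s\,z.$$
So $({\bf 1}\,s')\sigma_F = {\bf 1}\,r = {\bf 1}\,s$, that is,
$\Psi(\Phi(s')) \in {\cal N}_F({\bf 1}\,s)$.

Finally, evaluation maps $(f,y)$ to $\Psi(f)\,y$, so it is continuous. \qed
\end{proof}

\begin{remark}
It follows that, for every space $Z$, a function from $Z \times D$ to $D$ is
continuous if and only if its transpose is a continuous function from $Z$ to
${\cal C}(D,D)$. So ${\cal C}(D,D)$ is an exponential in the category of all
topological spaces, although this category is not cartesian closed.
\end{remark}

\section*{Conclusion}

We have shown that the intensional functions of the term model are exactly the
continuous operations of a Hausdorff topology. This gives countable topological
combinatory algebras, with or without extensionality, whose equations are
exactly those of $\beta$-conversion or of $\beta\eta$-conversion. The topology
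is explicit: its basic open sets are fibres of substitutions. By
Proposition~\ref{connected}, no countable example is regular and Hausdorff.

The construction depends on the notion of conversion only through the
properties of supports established in Section~2. These are not shared by all
$\lambda$-theories. For instance, Proposition~\ref{renaming} fails in a theory
that proves $\Omega\,x\,x = \Omega$ without proving $\Omega\,x\,y = \Omega$,
such as the one studied by Salibra \cite{Salibra}. We do not know which
$\lambda$-theories have a countable topological model in which all continuous
functions are representable. Nor do we know whether a countable topological
combinatory algebra can have a countable base.

\end{document}
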